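\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqb}{\overline{\mathbb F}_q}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}

\title{On the non-existence of large Sidon spaces in prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-dimensional Sidon spaces of $\F_{q^m}$ are the generators of the cyclic orbit codes of size $(q^m-1)/(q-1)$ and minimum distance $2k-2$. For $k\ge3$ they can exist only if $m\ge 2k$, and it has been conjectured that they exist whenever $m>2k$. We prove that the conjecture fails in every sufficiently large prime degree, and by an unbounded margin. There is an absolute constant $\gamma>0$ such that, if $m$ is a large prime and $q$ is large with respect to $m$, then every Sidon space $U$ of $\F_{q^m}$ has dimension at most $m/2-\gamma\log m$. The proof compares $U\times U$ with its dual. Over extensions of the base field, a larger Sidon space would give a large family of points at which these two subspaces contain proportional planes. Differentiating along the family, we show that $U$ is almost invariant under multiplication by a non-scalar element, or almost self-dual, and we rule out both possibilities.
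\end{abstract}

\maketitle

\section*{Introduction}

Subspace codes were proposed in \cite{KK} for error correction in random network coding. Among them, the \textbf{cyclic} ones, which consist of $\fq$-subspaces of $\F_{q^m}$ and are closed under multiplication by $\F_{q^m}^*$, have received particular attention; see \cite{EV,TMBR,GMT,BEGR}. The orbit of a subspace $U$ of dimension $k\ge2$ has at most $(q^m-1)/(q-1)$ elements, and an orbit of this size has minimum distance at most $2k-2$. Both values are reached exactly when $U$ is a \textbf{Sidon space} \cite{RRT}, a notion introduced in \cite{BSZ} in the study of linear analogues of Vosper's theorem.

A Sidon space of dimension $k\ge 3$ satisfies $k\le m/2$. A conjecture going back to \cite{TMBR,GMT} asserts that every dimension $k<m/2$ occurs. Roth, Raviv and Tamo \cite{RRT} proved it when $k$ divides $m$, and when $k\le (m-2)/4$. Their constructions in large dimension use intermediate fields, so prime degrees are the natural test of the conjecture. To our knowledge, no published result improves the upper bound $m/2$ in these degrees.

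The problem also has a geometric side. The Sidon property is a condition on the weights of the points of the linear set defined by $U\times U$, which has points of complementary weights; see \cite{NPSZ,Zullo} and, for recent related work, \cite{QSWZZ}. In their study of rank-metric intersecting codes, Borello, Polverino and Zullo \cite{BPZ} use trace duality to turn a spanning condition on a subspace into a condition on its dual. They deduce that the dual is evasive, and then bound its dimension. Like them, we use trace duality, here for Sidon spaces, where an analogous spanning condition describes the singular points of a variety attached to $U$. We obtain the following (Theorem \ref{thm:main}): there is an absolute constant $\gamma>0$ such that, for every sufficiently large prime $m$ and every $q\ge q_0(m)$, a Sidon space of $\F_{q^m}$ has dimension
\[
k\le \frac m2-\gamma\log m .
\]
Thus the conjecture is false, and it remains false if the hypothesis $m>2k$ is replaced by $m>2k+c$ for any constant $c$. This contrasts with even degrees, where $k=m/2$ is reached for all $q\ge3$.

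Several tools come from elsewhere. Studying a degeneracy locus through the points where its components meet is modelled on the work of Fulton and Lazarsfeld \cite{FL}. Passing to a field whose finite extensions all have $m$-power degree is a classical device \cite{Pfister}. Varieties in conjugate coordinates are used for linear sets in \cite{CMP}, and our negligible trilinear forms are the forms of small slice rank \cite{ST}.

Section \ref{sec:prel} collects background material, and Section \ref{sec:sidon} reviews Sidon spaces and the conjecture. In Section \ref{sec:char} we pass to the dual and introduce aligned tuples. Section \ref{sec:exist} shows that a large Sidon space has a large family of aligned tuples, and Section \ref{sec:rigid} determines what such a family forces on $U$. The bound is proved in Section \ref{sec:non}.

\section{Preliminaries}\label{sec:prel}

\subsection{Subspaces of $\F_{q^m}$ and their duals}

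Put $\LL=\F_{q^m}$. Outside Section \ref{sec:sidon}, $m\ge5$ is a prime. Logarithms are in base $2$. For a field $E\supseteq\fq$ we write $\LL_E=\LL\otimes_{\fq}E$, and we call the elements of $E$ \textbf{scalars}. An $\fq$-subspace of $\LL$ and its $E$-span in $\LL_E$ are denoted by the same letter. For subspaces $S,T$, we write $ST$ for the span of the products $st$ with $s\in S$, $t\in T$.

We call $E$ \textbf{admissible} if it contains no copy of $\F_{q^m}$. In this case $\LL_E$ is a separable field extension of $E$ of prime degree $m$, so every non-scalar has degree $m$. The linear version of Kneser's theorem then reads as follows.

\begin{theorem}[\cite{HLX}]\label{thm:CD}
If $E$ is admissible and $S,T$ are nonzero $E$-subspaces of $\LL_E$, then
\[\dim ST\ge\min\{m,\ \dim S+\dim T-1\}.\]
\end{theorem}

Orthogonal complements and adjoints $P^\top$ refer to the nondegenerate symmetric form $\langle a,b\rangle=\Tr(ab)$ on $\LL_E$. Let $U$ be an $\fq$-subspace of $\LL$ of dimension $k$, and put
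\[ e=m-2k,\]
so that the \textbf{dual} $U^\perp$ has dimension $k+e$. For $\lambda\in\LL_E$ define
\[
K_\lambda=\{x\in U:\lambda x\in U\},\qquad K^*_\lambda=\{y\in U^\perp:\lambda y\in U^\perp\}.
\]
Their dimensions are the \textbf{weights} of the point $(1:\lambda)$ with respect to $U\times U$ and to its dual $U^\perp\times U^\perp$. Since $\dim(U+\lambda U)=2k-\dim K_\lambda$, we have
\begin{equation}\label{eq:dual}
K_\lambda^*=(U+\lambda U)^\perp,\qquad \dim K_\lambda^*=\dim K_\lambda+e,
\end{equation}
an instance of the duality formula for weights \cite[Section 2]{Pol}.

The \textbf{defect} of $\lambda$ is $\delta(\lambda)=k-\dim K_\lambda$, that is, the rank of the map $U\to\LL_E/U$, $u\mapsto\lambda u$. For $\xi\in\LL_E$, let $B_\xi$ be the symmetric bilinear form $(u,v)\mapsto\Tr(\xi uv)$ on $U$. Its radical is $N_\xi=\{u\in U:\xi u\in U^\perp\}$.

\subsection{Varieties over finite fields}

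We regard $\LL$ as an affine $m$-space over $\fq$ whose set of $E$-points is $\LL_E$. The isomorphism $\LL_{\fqb}\to\fqb^{\,m}$, $a\otimes s\mapsto(a^{q^i}s)_i$, gives \textbf{conjugate coordinates} $\lambda_i$, $i\in\mathbb Z/m$, in which multiplication is componentwise. The Frobenius automorphism $\sigma$ of $\fqb$ over $\fq$, acting on coefficients, sends the function $\lambda_i$ to $\lambda_{i+1}$. Irreducible components are always taken over an algebraically closed field.

We use B\'ezout's inequality, together with a standard consequence of it and of the Lang--Weil estimate.

\begin{theorem}[\cite{Heintz}]\label{thm:bezout}
If a closed subset of $\mathbb A^N$ is defined by equations of degree at most $d$, then the degrees of its irreducible components have sum at most $d^N$.
\end{theorem}

\begin{theorem}[\cite{LW}]\label{thm:LW}
For every $M$ the following holds for all sufficiently large $q$. Consider a closed subset of $\mathbb A^N$, $N\le M$, defined by equations of degree at most $M$, and an irreducible component $Y$ of it which is defined over $\F_{q^\ell}$. If a polynomial $g$ of degree at most $M$ does not vanish identically on $Y$, then $g$ is nonzero at some $\F_{q^\ell}$-point of $Y$.
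\end{theorem}

We only apply Theorem \ref{thm:LW} with $M=5m$, and $q_0(m)$ denotes the corresponding threshold for $q$.

Let $\F$ be the union of the fields $\F_{q^\ell}$ with $m\nmid\ell$. It is perfect, and the degree of each of its finite extensions is a power of $m$. The function field of a geometrically irreducible $\F$-variety is admissible.

Finally, let $E\supseteq\fq$ be finitely generated over a subfield of $\fqb$. The derivations of $E$ over that subfield form an $E$-vector space whose dimension is the transcendence degree. They act on $\LL_E$ through the second factor. This action commutes with $\Tr$ and preserves the span of every $\fq$-subspace of $\LL$.

\section{Sidon spaces and cyclic orbit codes}\label{sec:sidon}

In this section $m$ is arbitrary.

\begin{definition}
An $\fq$-subspace $U$ of $\LL$ is a \textbf{Sidon space} if $\dim K_\lambda\le1$ for every $\lambda\in\LL\setminus\fq$.
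\end{definition}

Equivalently, a product of two nonzero elements of $U$ determines its factors up to order and scalars \cite{BSZ,RRT}. Subspaces of Sidon spaces are Sidon spaces.

The distance between two $k$-dimensional subspaces $U,U'$ is $2k-2\dim(U\cap U')$. Hence, for $k\ge2$, the \textbf{cyclic orbit code} $\{\lambda U:\lambda\in\LL^*\}$ has size $(q^m-1)/(q-1)$ and minimum distance $2k-2$ if and only if $U$ is a Sidon space \cite{RRT}. The following bound and constructions are known.

\begin{theorem}[\cite{BSZ}]
A Sidon space $U$ of dimension $k\ge3$ satisfies $\dim UU\ge2k$. In particular $k\le m/2$.
\end{theorem}

\begin{theorem}[\cite{RRT}]\label{thm:RRT}
A Sidon space of dimension $k$ exists in $\F_{q^m}$ in each of the following cases: $k\mid m$ and $m\ge3k$; $m=2k$ and $q\ge3$; $k\le(m-2)/4$.
\end{theorem}

The conjecture predicts that the whole range below $m/2$ is attained.

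\begin{conjecture}[\cite{TMBR,GMT}; see also \cite{RRT}]\label{conj}
For every prime power $q$ and all $m>2k$, the field $\F_{q^m}$ contains a Sidon space of dimension $k$.
\end{conjecture}

\section{Some characterization results}\label{sec:char}

From now on $m$ is prime again. By \eqref{eq:dual}, $U$ is a Sidon space if and only if
\[\dim K_\lambda^*\le e+1\quad\text{for all }\lambda\in\LL\setminus\fq .\]
In the language of \cite{BPZ}, the dual of $U\times U$ is $(1,e+1)$-evasive outside the subline $\mathrm{PG}(1,q)$. In this section we record two obstructions to the Sidon property, and then dualize a spanning condition.

\begin{lemma}\label{lem:descent}
Let $U$ be a Sidon space and $E=\F_{q^\ell}$. Then $\ell\,\delta(f)\ge k-1$ for every non-scalar $f\in\LL_E$.
\end{lemma}
\begin{proof}
Write $f=\sum_j f_j\otimes\theta_j$, where the $\theta_j$ form an $\fq$-basis of $E$. Some $f_j$ is not in $\fq$. Consider the $\fq$-linear map sending an $\fq$-point $u$ of $U$ to the class of $fu$ in $\LL_E/U$. Its image lies in an $E$-space of dimension $\delta(f)$, so its kernel has dimension at least $k-\ell\delta(f)$. This kernel is contained in $K_{f_j}$, which has dimension at most $1$.
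\end{proof}

\begin{lemma}\label{lem:ratio}
If $E$ is admissible and $\xi,\eta\in\LL_E$ are nonzero, then $\delta(\xi/\eta)\le\rk B_\xi+\rk B_\eta+e$.
\end{lemma}
\begin{proof}
The subspaces $\xi N_\xi$ and $\eta N_\eta$ lie in $U^\perp$, so their intersection has dimension at least $k-\rk B_\xi-\rk B_\eta-e$. It is contained in $\xi K_{\xi/\eta}$.
\end{proof}

The central objects of the paper are the following.

\begin{definition}
A tuple $(\lambda,x,x',y,y')$ of elements of $\LL_E$ is \textbf{aligned} if
\[x,x'\in K_\lambda,\qquad y,y'\in K_\lambda^*,\qquad xy'=x'y.\]
If $x$ is invertible we put $\mu=x'/x$ and $\xi=y/x$, so that $y'=\xi x'$. The tuple is \textbf{proper} if $x$ is invertible, $\lambda$ and $\mu$ are non-scalar, and $B_\xi\ne0$.
\end{definition}

Aligned tuples form a closed subset $\D\subseteq\mathbb A^{5m}$, defined over $\fq$ by equations of degree at most $2$. The proper ones form an open subset of $\D$, whose complement is defined by equations of degree at most $5m$. The next statement plays the role that the dual description of $2$-spannable subspaces has in \cite{BPZ}.

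\begin{proposition}\label{prop:char}
Let $E$ be admissible, let $\lambda\in\LL_E$ be non-scalar, and let $x,x'\in K_\lambda$ be linearly independent. Then
\[ xU+\lambda xU+x'U+\lambda x'U\ne UU\]
if and only if $(\lambda,x,x')$ extends to a proper aligned tuple.
\end{proposition}
\begin{proof}
The left-hand side is contained in $UU$. By \eqref{eq:dual}, its orthogonal complement is $\{\xi:\xi x,\xi x'\in K_\lambda^*\}$. The orthogonal complement of $UU$ is $\{\xi:B_\xi=0\}$.
\end{proof}

\section{Some existence results}\label{sec:exist}

A Sidon space has no proper aligned tuples over $\fq$. We now show that, if $e$ is small, it has many over admissible extensions. They arise where two conjugate components of the variety of relations in $U$ meet.

\begin{proposition}\label{prop:family}
Let $U$ be a Sidon space with $e\ge1$ and $k\ge2e+6$, and let $q\ge q_0(m)$. Then $\D$ contains a geometrically irreducible $\F$-subvariety $Y_0$ whose generic point is proper and satisfies
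\[\dim K_\lambda\le 2e+5,\qquad \operatorname{trdeg}_{\F}\F(\lambda)\ge m-5e-9 .\]
Here $\F(\lambda)$ is the field generated by the coordinates of $\lambda$ in an $\fq$-basis of $\LL$.
\end{proposition}
\begin{proof}
\emph{Step 1: the variety of relations.}
Let $\GG$ be the Grassmannian of $2$-dimensional subspaces of $U$, with tautological bundle $\mathcal S$. Put $\mathcal E=(\mathcal S\otimes U)/\wedge^2\mathcal S$, a bundle of rank $2k-1$, and let $\pi:X\to\GG$ be the bundle of lines in $\mathcal E$. Multiplication defines a map from $\mathcal E$ to the trivial bundle with fibre $UU$, hence a section of $\mathcal O_X(1)\otimes UU$. Let $Z\subseteq X$ be its zero scheme. The nonempty fibres of $Z\to\GG$ are projective linear spaces.

Let $\widehat X$ be the variety of quadruples $(x,v,x',v')$ of vectors of $U$ such that $x,v$ are independent and $(x',v')$ is not a scalar multiple of $(x,v)$. Send a quadruple to the plane $\operatorname{span}(x,v)$ together with the class of $x\otimes v'-v\otimes x'$. This defines a locally trivial fibration $\widehat X\to X$ with smooth irreducible fibres. The preimage $\widehat Z$ of $Z$ is defined by $xv'=x'v$.

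An $\fq$-point of $\widehat Z$ would give independent vectors $x,x'\in K_{v/x}$ with $v/x\notin\fq$. So there is no such point, and Theorem \ref{thm:LW}, applied to the components of $\widehat Z$, shows that
\begin{equation}\label{eq:moved}
\sigma(Z_1)\ne Z_1\quad\text{for every irreducible component $Z_1$ of $Z$.}
\end{equation}

\emph{Step 2: two components that meet.}
The planes through a fixed nonzero $\fq$-vector of $U$ form a subvariety $\mathbb P^{k-2}$ of $\GG$, with hyperplane class $h$. If a cycle class of codimension $j\le k-2$ on $\GG$ restricts to $dh^j$, we call $d$ its \textbf{degree}. The degree is Galois invariant, and it is multiplicative in codimension at most $k-2$. We use the following observation.

$(*)$ Suppose that a projective $\F$-scheme mapping to $\GG$ carries a cycle whose push-forward has codimension $j\le k-2$ and degree prime to $m$. Then it contains a geometrically irreducible $\F$-subvariety whose push-forward has the same two properties.

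Indeed, some integral subscheme in the cycle has push-forward of degree prime to $m$. Its irreducible components are conjugate and their number is a power of $m$, so this number is $1$.

Put $s=\dim UU-2k+2$. By Theorem \ref{thm:CD} we have $1\le s\le e+2$, so $2s\le k-2$. The localized top Chern class of our section \cite[\S14.1]{Fulton} is a cycle class on $Z$. Its push-forward to $\GG$ is $\pi_*\big(c_1(\mathcal O_X(1))^{2k-2+s}\big)$, which is the codimension $s$ part of $c(\mathcal E)^{-1}$ \cite[\S\S3.1--3.2]{Fulton}. On $\mathbb P^{k-2}$ we have $c(\mathcal S)=c(\wedge^2\mathcal S)=1-h$, hence $c(\mathcal E)=(1-h)^{k-1}$. The degree is therefore
\[\binom{k-2+s}{s},\]
which is prime to $m$ because $k-2+s<m$. By $(*)$, $Z$ contains a geometrically irreducible $\F$-subvariety $\Gamma_1$ such that $\pi_*[\Gamma_1]$ has codimension $s$ and degree prime to $m$. The same holds for $\Gamma_2=\sigma(\Gamma_1)$. Choose an irreducible component $Z_1\supseteq\Gamma_1$ of $Z$, and put $Z_2=\sigma(Z_1)\supseteq\Gamma_2$.

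The refined pull-back of $[\Gamma_1\times\Gamma_2]$ along the diagonal of $\GG$ is a cycle class on $\Gamma_1\times_{\GG}\Gamma_2$ with push-forward $\pi_*[\Gamma_1]\cdot\pi_*[\Gamma_2]$ \cite[Theorem 6.2]{Fulton}. By $(*)$, this fibre product contains a geometrically irreducible $\F$-subvariety whose image in $\GG$ has codimension $2s$. Let $E$ be its function field, which is admissible. Its generic point consists of two $E$-points of $Z$ over the same plane $A$, one on $Z_1$ and one on $Z_2$.

The fibre of $Z$ over $A$ is irreducible, so it lies in a single component of $Z$. Since $Z_1\ne Z_2$ by \eqref{eq:moved}, one of our two points lies on two components. Lift this point to a quadruple $(x,v,x',v')\in\widehat Z$. After adjoining four indeterminates to $E$, we may take $(x,v)$ to be a generic basis of $A$. The coordinates of $x$ and $v$ then generate a field $E_0$ of transcendence degree $2k-2s$ over $\F$.

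As $\widehat Z$ is not smooth at this quadruple, the differential of the map $(x,v,x',v')\mapsto xv'-x'v$, with values in $UU$, is not surjective there. Its image is $xU+vU+x'U+v'U$. Put $\lambda=v/x$. Then $\lambda$ is non-scalar, $v'=\lambda x'$, and $x,x'$ are independent. Proposition \ref{prop:char} gives a proper aligned tuple $(\lambda,x,x',y,y')$ over $E$. Let $Y_0$ be its closure over $\F$. It is geometrically irreducible because $\F$ is algebraically closed in $E$.

\emph{Step 3: the weight of $\lambda$.}
We work over $E_0$ and put $\kappa=\dim K_\lambda$. Let $D$ be a derivation of $E_0$ over $\F$. For $u\in K_\lambda$ we have $(D\lambda)u=D(\lambda u)-\lambda Du\in U+\lambda U$. By \eqref{eq:dual}, $D\lambda$ is orthogonal to $K_\lambda K_\lambda^*$, which has dimension at least $2\kappa+e-1$ by Theorem \ref{thm:CD}. If $D\lambda=0$, then $Dx\in K_\lambda$ and $Dv=\lambda Dx$, so $D$ is determined by $Dx$. Hence
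\[2k-2s\le\kappa+m-(2\kappa+e-1),\]
that is, $\kappa\le 2s+1\le 2e+5$. Finally, $x$ lies in $K_\lambda$, which is defined over $\F(\lambda)$. So $\F(\lambda)$ has transcendence degree at least $2k-2s-\kappa\ge m-5e-9$.
\end{proof}

We next enlarge $Y_0$ to a family defined over a small extension of $\fq$. The evasiveness of the dual enters here.

\begin{theorem}\label{thm:family}
Let $U$ be a Sidon space with $e\ge1$ and $2^{27e+49}<m$, and let $q\ge q_0(m)$. Then $\D$ has an irreducible component $Y$ with the following properties:
\begin{itemize}
\item $Y$ is defined over $\F_{q^\ell}$ for some $\ell\le 2^{27e+49}$;
\item $\dim Y\ge m-5e-9$;
\item the generic point of $Y$ is proper and satisfies $\dim K_\lambda\le2e+5$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $Y$ be any component containing the variety $Y_0$ of Proposition \ref{prop:family}. The last two properties follow by semicontinuity, so only the first needs proof.

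Put $t=5e+9$. Call an irreducible subvariety of $\D$ \textbf{large} if any $m-t$ cyclically consecutive coordinates $\lambda_i$ are algebraically independent on it. We claim that $Y_0$ is large. Since $Y_0$ is defined over $\F$ and $\F\cap\F_{q^m}=\fq$, the field $\fqb(Y_0)$ has an automorphism which preserves $\fqb$ and sends each $\lambda_i$ to $\lambda_{i+1}$. If $\lambda_j$ is algebraic over $\fqb(\lambda_0,\dots,\lambda_{j-1})$, then applying this automorphism repeatedly shows that every $\lambda_i$ is algebraic over that field, so $j\ge m-t$. Thus $\lambda_0,\dots,\lambda_{m-t-1}$ are independent, and so are their shifts.

It follows that $Y$ is large. The set of large components is stable under $\sigma$, so it suffices to show that it has at most $2^{27e+49}$ elements.

Fix $I=\{0,\dots,m-t-1\}$. Large components dominate the affine space with coordinates $\lambda_i$, $i\in I$. Their number is therefore at most the number of components of the generic fibre of $\D$ over that space. Over the field $\fqb(\lambda_i:i\in I)$ consider the vector spaces
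\begin{align*}
\mathcal P&=\{(u,v)\in U\times U: v_i=\lambda_iu_i\text{ for } i\in I\},\\
\mathcal P^*&=\{(u,v)\in U^\perp\times U^\perp: v_i=\lambda_iu_i\text{ for } i\in I\}.
\end{align*}
For $\lambda\in\LL\setminus\fq$ we have $\dim K_\lambda\le1$ and $\dim K_\lambda^*\le e+1$. By semicontinuity, the same holds when all $m$ coordinates of $\lambda$ are indeterminates. In that case $K_\lambda$ and $K_\lambda^*$ are obtained from $\mathcal P$ and $\mathcal P^*$ by imposing $t$ further linear equations. Hence $\dim\mathcal P\le t+1$ and $\dim\mathcal P^*\le t+e+1$.

Now record $(\lambda_j)_{j\notin I}$ and the four pairs $(x,\lambda x)$, $(x',\lambda x')$, $(y,\lambda y)$, $(y',\lambda y')$. This embeds the generic fibre in $\mathbb A^t\times\mathcal P\times\mathcal P\times\mathcal P^*\times\mathcal P^*$, as a closed subset defined by equations of degree at most $2$. The ambient space has dimension at most $5t+2e+4=27e+49$, and Theorem \ref{thm:bezout} concludes the proof.
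\end{proof}

\section{Rigidity of large families of aligned tuples}\label{sec:rigid}

In this section we prove that a family as in Theorem \ref{thm:family} forces $U$ to be almost self-dual or almost invariant. The Sidon property is not used.

\begin{theorem}\label{thm:rigid}
There is an absolute constant $C_0$ with the following property. Suppose that $e\ge1$ and $m\ge C_0e$. Let $E$ be an admissible field, generated over a finite field by the coordinates of a proper aligned tuple $(\lambda,x,x',y,y')$. Assume that $E$ has transcendence degree at least $m-5e-9$ and that $\dim K_\lambda\le2e+5$. Then $\rk B_\xi\le C_0e$, or one of $\lambda^2,\mu,\mu^3,\mu^4$ has defect at most $C_0e$.
\end{theorem}

We keep these hypotheses throughout the section and work over $E$. An \textbf{operator} is an $E$-linear endomorphism of $\LL_E$, and elements of $\LL_E$ act as operators by multiplication. We write $P\approx P'$ if $\rk(P-P')=O(e)$. For trilinear forms we write $\Phi\equiv\Psi$ if they agree on $V\times V\times V$ for a subspace $V$ of codimension $O(e)$, and we call $\Phi$ \textbf{negligible} if $\Phi\equiv0$. The proof has a fixed number of steps, so all implied constants are absolute, and $C_0$ is chosen at the end.

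We begin with a consequence of Theorem \ref{thm:CD}.

\begin{lemma}\label{lem:kernel}
Let $P$ be an operator, $V$ a subspace of codimension $r$, and $A$ a subspace of dimension at least $2r+2$. Suppose that $N=V\cap\ker P$ is nonzero and that $\langle u,P(wv)\rangle=0$ for all $u\in V$, $w\in A$, $v\in N$. Then $\rk P\le r$.
\end{lemma}
\begin{proof}
We have $AN\subseteq P^{-1}(V^\perp)$, so $\dim AN\le\dim\ker P+r\le\dim N+2r$. Theorem \ref{thm:CD} forces $AN=\LL_E$. Hence the image of $P$ lies in $V^\perp$.
\end{proof}

Choose a complement $U'$ of $K_\lambda$ in $U$ and a complement $Q$ of $U+\lambda U$ in $\LL_E$, both spanned by elements of $\LL$. Then $\LL_E=U\oplus\lambda U'\oplus Q$, and $\dim Q=O(e)$. Define an operator $G$ by letting $Gv$ be the unique element of $U'$ such that
\begin{equation}\label{eq:G}
v+\lambda Gv\in U\oplus Q .
\end{equation}
Thus $\ker G=U\oplus Q$, $G^2=0$, and $G(\lambda u)=-u$ for $u\in U'$. If $f\in\LL_E$ and $u\in U$ is killed by $Gf-fG$, then $fu\in U\oplus Q$. Therefore
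\begin{equation}\label{eq:defect}
Gf\approx fG\quad\Longrightarrow\quad\delta(f)=O(e).
\end{equation}
For an operator $P$ put $\ad P=P\mu-\mu P$, and define
\[G_j=\ad^jG,\qquad H=G_1,\qquad \Omega=\xi G-G^\top\xi=-\Omega^\top .\]

A derivation $D$ of $E$ acts on operators entrywise, with respect to an $\fq$-basis of $\LL$. If $P\approx0$, then $(DP)v=-P(Dv)$ for $v\in\ker P$. Consequently
\begin{equation}\label{eq:lowrank}
\langle u,(DP)v\rangle=0\quad\text{for all $D$, all $u\in\ker P^\top$ and all $v\in\ker P$.}
\end{equation}
The next lemma computes the derivatives that we need.

\begin{lemma}\label{lem:der}
There are a subspace $T\subseteq\LL_E$ of codimension $O(e)$ and a linear map $z\mapsto D_z$ from $T$ to the derivations of $E$ such that
\[
D_z\lambda=\frac zx,\qquad D_zG=G\,\frac zx\,G,\qquad D_z\mu=\frac{Hz}{x},\qquad D_z\xi=-\frac{\Omega z}{x}.
\]
Moreover, $\ad\Omega\approx0$.
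\end{lemma}
\begin{proof}
Differentiating \eqref{eq:G} for $v\in\LL$ gives $DG=G(D\lambda)G$ for every derivation $D$.

Consider the derivations such that $Dx,Dx'\in U'$ and $Dy,Dy'\in Q^\perp$. They form a space of dimension at least $m-O(e)$. Fix one of them and put $z=xD\lambda$. Since $z+\lambda Dx=D(\lambda x)\in U$, we get $Dx=Gz$. Likewise $Dx'=G(\mu z)$.

Next, $Dy$ is orthogonal to $U\oplus Q$, and $\xi z+\lambda Dy=D(\lambda y)$ is orthogonal to $U$. So, for every $v$,
\[0=\langle Dy,v+\lambda Gv\rangle=\langle Dy,v\rangle-\langle\xi z,Gv\rangle .\]
Hence $Dy=G^\top(\xi z)$. Likewise $Dy'=G^\top(\xi\mu z)$.

Since the tuple generates $E$, these formulas show that $D\mapsto z$ is injective. Let $T$ be its image. Differentiating $x'=\mu x$ and $y=\xi x$ gives the stated values of $D_z\mu$ and $D_z\xi$. Differentiating $y'=\xi x'$ gives $D_z\xi=-\Omega(\mu z)/x'$. Comparing the two expressions, we find $\Omega(\mu z)=\mu\,\Omega z$ for all $z\in T$.
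\end{proof}

We can now differentiate a second time.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Write $\{a,b,c\}=\Tr(abc/x)$. For $z\in T$, a dot denotes $D_z$, and $\zeta=z/x$. For an operator $P$ define the trilinear form
\[S_P(u,v;z)=\{u,\Omega v,Pz\}+\{v,\Omega u,Pz\}.\]

\emph{Step 1: either $G_3\approx0$, or $\Omega\approx\omega$ for some $\omega\in\LL_E$.}
By Lemma \ref{lem:der},
\[\dot\Omega=\dot\xi G-G^\top\dot\xi+\xi G\zeta G-G^\top\zeta G^\top\xi=\dot\xi G-G^\top\dot\xi+\Omega\zeta G+G^\top\zeta\Omega,\]
and therefore
\[\langle u,\dot\Omega v\rangle=-\{u,\Omega z,Gv\}+\{Gu,\Omega z,v\}-\{\Omega u,z,Gv\}+\{Gu,z,\Omega v\}.\]
We have $\langle u,(\ad\dot\Omega)v\rangle=\langle u,\dot\Omega(\mu v)\rangle-\langle\mu u,\dot\Omega v\rangle$. Using $\ad\Omega\approx0$ in the last two of the four terms, we obtain
\[\langle u,(\ad\dot\Omega)v\rangle\equiv-\{u,\Omega z,Hv\}-\{Hu,\Omega z,v\}-\{\Omega u,z,Hv\}-\{Hu,z,\Omega v\}.\]
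Also,
\[\langle u,(\Omega\dot\mu-\dot\mu\Omega)v\rangle=-\{\Omega u,Hz,v\}-\{u,Hz,\Omega v\}.\]
The sum of these two forms is $\langle u,D_z(\ad\Omega)v\rangle$, which is negligible by \eqref{eq:lowrank}. Hence
\begin{equation}\label{eq:cubic}
S_H(u,v;z)+S_H(v,z;u)+S_H(z,u;v)\equiv0 .
\end{equation}

Let $M_u,M_v,M_z$ denote the substitutions $u\mapsto\mu u$, $v\mapsto\mu v$, $z\mapsto\mu z$. They commute and they preserve negligibility. Since $\ad\Omega\approx0$, for every $P$ we have
\[(M_u-M_v)S_P(u,v;z)\equiv0,\qquad (M_z-M_u)S_P(u,v;z)\equiv S_{\ad P}(u,v;z).\]
By symmetry, the second relation also holds with $M_v$ in place of $M_u$. Apply $(M_z-M_u)(M_z-M_v)$ to \eqref{eq:cubic}. The second and third terms become negligible, and we are left with $S_{G_3}\equiv0$.

For $w=(G_3z)/x$ we have $S_{G_3}(u,v;z)=\langle u,(w\Omega-\Omega w)v\rangle$. So there is a subspace $V$ of codimension $r=O(e)$ such that
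\[\langle u,(w\Omega-\Omega w)v\rangle=0\quad\text{for all } u,v\in V\text{ and } w\in A:=x^{-1}G_3(V).\]
If $\dim A\le2r+1$, then $G_3\approx0$. Otherwise choose a nonzero $v_0\in V$ and put $\omega=(\Omega v_0)/v_0$. The operator $P=\Omega-\omega$ kills $v_0$, and $wP-Pw=w\Omega-\Omega w$. Lemma \ref{lem:kernel} gives $\Omega\approx\omega$.

\emph{Step 2: the case $\Omega\approx\omega$.}
For $u,v\in U'$, the relations $Gu=Gv=0$, $G(\lambda u)=-u$ and $G(\lambda v)=-v$ give
\[\langle u,\Omega v\rangle=0,\qquad\langle u,\Omega(\lambda v)\rangle=-B_\xi(u,v),\qquad\langle\lambda u,\Omega(\lambda v)\rangle=0 .\]
Hence $B_\omega$, $B_{\xi+\omega\lambda}$ and $B_{\omega\lambda^2}$ have rank $O(e)$. If $\omega=0$, then $\rk B_\xi=O(e)$. If $\omega\ne0$, then $\delta(\lambda^2)=O(e)$ by Lemma \ref{lem:ratio}.

\emph{Step 3: the case $G_3\approx0$.}
Here $G_4\approx0$ as well. In characteristic $2$ we have $G_4=G\mu^4-\mu^4G$, and in characteristic $3$ we have $G_3=G\mu^3-\mu^3G$. In both cases \eqref{eq:defect} concludes the proof, so assume that the characteristic is at least $5$.

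The map $\ad$ is a derivation of the algebra of operators. It kills $\zeta$ and commutes with $P\mapsto P\dot\mu-\dot\mu P$. Therefore
\begin{equation}\label{eq:Gj}
D_zG_j=\sum_{i=0}^j\binom ji G_i\,\zeta\,G_{j-i}+j\,(G_{j-1}\dot\mu-\dot\mu G_{j-1}).
\end{equation}
We pair this identity with $u$ and $v$. A term whose leftmost or rightmost factor has rank $O(e)$ then gives a negligible form in $(u,v,z)$.

For $j=4$, \eqref{eq:lowrank} and \eqref{eq:Gj} yield $6\{G_2^\top u,z,G_2v\}\equiv0$. Thus $G_2^\top(V)\,G_2(V)\subseteq xV^\perp$ for a subspace $V$ of codimension $O(e)$. As $\LL_E$ is a field, either $G_2^\top(V)=0$ or $\dim G_2(V)\le\dim V^\perp$. In both cases $G_2\approx0$.

Taking $j=2$ and dividing by $2$, we now get a subspace $V\subseteq T$ of codimension $r=O(e)$ such that
\[\big\langle u,\ H(\zeta Hv)+H(\dot\mu v)-\dot\mu Hv\big\rangle=0\quad\text{for all } u,v,z\in V .\]
In particular, $\langle u,H(wv)\rangle=0$ for $u\in V$, $v\in V\cap\ker H$ and $w\in A:=x^{-1}H(V)$. Moreover,
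\[0=\ad^2(G^2)=G_2G+2H^2+GG_2,\]
so $H^2\approx0$. Hence $\dim\ker H\ge m/2-O(e)$, and $V\cap\ker H\ne0$ if $C_0$ is large enough. Either $\dim A\le2r+1$, or Lemma \ref{lem:kernel} applies to $H$. In both cases $H\approx0$, and \eqref{eq:defect} gives $\delta(\mu)=O(e)$.
\end{proof}

\section{Non-existence of large Sidon spaces}\label{sec:non}

We now combine the two previous sections. Almost invariance is incompatible with the Sidon property, so we first conclude that a large Sidon space is almost self-dual.

Fix an absolute constant $C\ge C_0$ so large that, for all $e\ge1$, the inequality $2^{Ce}\le m=2k+e$ implies
\begin{equation}\label{eq:C}
2^{27e+49}(2C_0+1)e<k-1\qquad\text{and}\qquad(2C+1)e<k-1 .
\end{equation}

\begin{proposition}\label{prop:selfdual}
Let $U$ be a Sidon space with $e\ge1$ and $2^{Ce}\le m$, and let $q\ge q_0(m)$. Then there is $\xi\in\LL$ such that $0<\rk B_\xi\le Ce$.
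\end{proposition}
\begin{proof}
Take $Y$ and $\ell$ as in Theorem \ref{thm:family}. Since $\ell<m$, both $\F_{q^\ell}$ and the function field of $Y$ over $\F_{q^\ell}$ are admissible. So the generic point of $Y$ satisfies one of the alternatives of Theorem \ref{thm:rigid}. Each alternative bounds the rank of a matrix whose entries are regular on the proper locus of $Y$. It therefore holds at every proper point of $Y$. By Theorem \ref{thm:LW}, there is such a point over $\F_{q^\ell}$.

At this point $\lambda$ and $\mu$ have degree $m\ge5$, so $\lambda^2,\mu,\mu^3,\mu^4$ are non-scalar. By Lemma \ref{lem:descent} and \eqref{eq:C}, every non-scalar over $\F_{q^\ell}$ has defect greater than $(2C_0+1)e$. Hence $0<\rk B_\xi\le C_0e$.

Let $\xi'=(1\otimes\sigma)(\xi)$. Then $\rk B_{\xi'}=\rk B_\xi$, and Lemma \ref{lem:ratio} gives $\delta(\xi'/\xi)\le(2C_0+1)e$. So $\xi'/\xi$ is a scalar. The line spanned by $\xi$ is thus Galois stable, and by Hilbert's Theorem 90 it contains a nonzero element of $\LL$.
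\end{proof}

Applying this proposition twice gives the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $\gamma>0$ and $m_0$ such that, for every prime $m\ge m_0$ and every prime power $q\ge q_0(m)$, every Sidon space of $\F_{q^m}$ has dimension
\[k\le\frac m2-\gamma\log m .\]
\end{theorem}
\begin{proof}
Put $C_1=C(2C+1)$, $m_0=2^{C_1}$ and $\gamma=1/(2C_1)$. Suppose that a Sidon space $U$ violates the bound, so that $2^{C_1e}<m$. If $k>m/2$, replace $U$ by a subspace of dimension $(m-1)/2$. We may thus assume that $e\ge1$ and $2^{C_1e}\le m$.

Proposition \ref{prop:selfdual} gives $\xi\in\LL$ with $0<\rk B_\xi\le Ce$. The radical $U_1=N_\xi$ is a Sidon space of dimension $k_1\ge k-Ce$. So $e_1=m-2k_1$ satisfies $1\le e_1\le(2C+1)e$, and $2^{Ce_1}\le m$.

From now on, forms and defects refer to $U_1$. Then $B_\xi=0$, while Proposition \ref{prop:selfdual}, applied to $U_1$, gives $\eta\in\LL$ with $0<\rk B_\eta\le Ce_1$. In particular $\eta/\xi\notin\fq$. By Lemma \ref{lem:ratio} and \eqref{eq:C},
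\[\delta(\eta/\xi)\le(C+1)e_1<k_1-1 .\]
Hence $\dim K_{\eta/\xi}\ge2$, which contradicts the Sidon property of $U_1$.
\end{proof}

For codes with any number of orbits, the theorem has the following consequence.

\begin{corollary}
Let $m$ and $q$ be as in Theorem \ref{thm:main}, and suppose that $|k-m/2|<\gamma\log m$. Then every cyclic code consisting of $k$-dimensional subspaces of $\F_{q^m}$ has minimum distance at most $2\min\{k,m-k\}-4$. In particular, Conjecture \ref{conj} fails for every $k$ with $m/2-\gamma\log m<k<m/2$.
\end{corollary}
\begin{proof}
The map $U\mapsto U^\perp$ preserves distances and sends orbits to orbits, so we may assume that $k<m/2$. A codeword $U$ is not a Sidon space, hence $\dim(U\cap\lambda U)\ge2$ for some $\lambda\in\LL\setminus\fq$. Since $m$ is prime, $\lambda$ generates $\LL$, and so $\lambda U\ne U$.
\end{proof}

\section{Conclusions}

We have shown that, in large prime degree and over large fields, the dimension of a Sidon space stays below $m/2$ by at least $\gamma\log m$. This disproves the existence conjecture for cyclic orbit codes of size $(q^m-1)/(q-1)$ and distance $2k-2$, as well as every weakening of it by an additive constant. The argument reads the singular points of the variety of relations of $U$ in the dual of $U\times U$. The evasiveness of that dual then keeps the field of definition of the resulting family small.

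The result has clear limits. We have not optimized the constants, $m_0$ is very large, and $q_0$ depends on $m$. Nothing is proved here for a fixed small field or for odd composite degrees, and by Theorem \ref{thm:RRT} the bound is false in even degree.

For prime $m$ and large $q$, the largest dimension of a Sidon space now lies between $\lfloor(m-2)/4\rfloor$ and $m/2-\gamma\log m$, and its asymptotic value remains unknown. The estimates of Theorem \ref{thm:rigid} are linear in $m-2k$, and the logarithm comes only from the bound on $\ell$ in Theorem \ref{thm:family}. Replacing that step is the natural route towards a bound of the form $k\le(1/2-\varepsilon)m$.

\end{document}
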